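# The Aharonov-Casher theorem and the axial anomaly for an arbitrary finite system of Aharonov-Bohm fluxes

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The massive two-dimensional Dirac Hamiltonian is studied in the field of $N$ Aharonov-Bohm fluxes with arbitrary strengths and positions, superimposed on a compactly supported magnetic field. The whole $U(N)$ family of self-adjoint extensions is treated. Threshold states and bound states are counted exactly in terms of weighted integrals of polynomials. Both thresholds can carry square integrable states at once, even for identical local boundary conditions. The delta-function terms of the density of states are determined at each threshold. A formula for the axial anomaly and the induced fermion number is derived for every extension. Unless some flux is a half-integer, the anomaly and the total flux add up to an integer, which is given by two matrix signatures.

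---

**1. *Introduction*.-** The subject of this paper is the change $\triangle\rho(E)$ of the density of states (DOS) of a planar Dirac particle of mass $m>0$ in the magnetic field $B=\nabla^2\phi$, where

$$
\phi(z)=\sum_{j=1}^N\eta_j\ln|z-a_j|+\phi_0(z),\qquad 0<\eta_j<1,\qquad z=x_1+ix_2=re^{i\varphi}. \tag{1}
$$

The Aharonov-Bohm (AB) fluxes sit at distinct points $a_j$, and their integer parts have been gauged away. The function $\phi_0$ is real and continuous. Outside some disc it is harmonic and equals $\beta\ln r+O(1)$. This includes every bounded field of compact support. We write $\Phi=\beta+\sum_j\eta_j$ for the total flux and $\theta\in[0,1)$ for its fractional part.

Following Moroz [1], the spectral asymmetry, the axial anomaly and the induced fermion number are defined by

$$
\sigma(\mathcal E)=\triangle\rho(\mathcal E)-\triangle\rho(-\mathcal E),\qquad \mathcal A=\int_{0+}^\infty\sigma(\mathcal E)\,d\mathcal E,\qquad Q=-\tfrac12\mathcal A . \tag{2}
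$$

Thus $\mathcal A$ is the eta invariant of the massive Hamiltonian. For regular fields, the Aharonov-Casher (AC) theorem [2] counts the threshold states, and $\mathcal A=-\Phi$ [3, 4]. A single AB flux admits a one-parameter family of self-adjoint extensions [5]. Their DOS and spectral asymmetry were studied in Ref. [1], and Sitenko [6] obtained $Q$ for each of them in closed form. These calculations depend on separation of variables.

For several fluxes, zero modes of massless Dirac and Pauli operators have been counted for particular extensions [7, 8, 9]. Persson [9] treats those with the same local condition at every flux. Low-energy behaviour has been analysed for one flux [10], for regular fields [11], and for the spinless Friedrichs operator with several fluxes [12].

Here the problem of Ref. [1] is solved for every field (1) and every self-adjoint extension, local or not. The main results are the number of threshold states (11), the number of bound states (20), the threshold terms of the DOS (31), and the anomaly (36). To our knowledge, none of them was known for a general extension with $N\ge2$.

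Several tools are taken from earlier work. These are Krein's formulas in terms of a Weyl matrix [13] and determinants of Dirichlet-to-Neumann maps [14]. Fractional counting of resonances is familiar from generalized Levinson theorems [4, 15]. The dependence of eta invariants on a Lagrangian subspace of boundary data is known for compact manifolds [16].

**2. *The Dirac Hamiltonian in the field of $N$ fluxes*.-** With a suitable constant phase of the lower spinor component,

$$
H=\begin{pmatrix}m&D^\dagger\\ D&-m\end{pmatrix},\qquad D=2e^{\phi}\,\bar\partial\, e^{-\phi},\qquad D^\dagger=-2e^{-\phi}\,\partial\, e^{\phi}, \tag{3}
$$

where $\bar\partial=(\partial_1+i\partial_2)/2$. Both $D$ and $D^\dagger$ are taken on their maximal domains in $L^2$, with distributional derivatives away from the $a_j$. Scalar products are antilinear in the first argument. For a Hermitian form, $n_\pm$ are the numbers of positive and negative squares, and $\operatorname{sgn}=n_+-n_-$. The compression of a matrix $X$ to a subspace $W$ is written $X_W$.

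**2.1.** *Self-adjoint extensions.*- For one flux the deficiency indices are $(1,1)$. The deficiency spinors of the massless operator have components proportional to $K_{1-\eta}(r)e^{-i\varphi}$ and $K_\eta(r)$ [5, 9]. Hence each maximal domain exceeds the minimal one (the graph closure of the functions vanishing near the flux) by a single function.

Near $a_j$ the factors $e^{\pm\phi}$ differ from those of one flux by bounded invertible factors. A partition of unity therefore transfers this description to (1). Modulo the minimal domains, a spinor $\Psi=(\psi_1,\psi_2)$ behaves near $a_j$ as

$$
e^{-\phi}\psi_1\simeq-\frac{u_j}{2\pi(z-a_j)},\qquad e^{\phi}\psi_2\simeq v_j , \tag{4}
$$

with arbitrary $u,v\in\mathbb C^N$. Stokes' theorem gives

$$
\langle\psi_2,D\psi_1\rangle-\langle D^\dagger\psi_2,\psi_1\rangle=\langle v,u\rangle . \tag{5}
$$

The boundary form of $H$ is thus $\langle v',u\rangle-\langle u',v\rangle$. Self-adjoint extensions $H_L$ correspond to the $N$-dimensional subspaces $L$ on which this form vanishes. They are

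$$
L=\{(u,v):\ u\in W,\ \ v-\Lambda u\perp W\}, \tag{6}
$$

where $W$ is a subspace of $\mathbb C^N$ and $\Lambda$ is a Hermitian operator on $W$.

The extension is *local* if $W$ is a coordinate subspace and $\Lambda$ is diagonal. It is *supersymmetric* if $\Lambda=0$. The extension $u=0$ will serve as a reference and is called $H_0$. It satisfies $H_0^2=m^2+\operatorname{diag}(P,P')$ with $P,P'\ge0$, where $P$ is the operator of the form $\|D\psi\|^2$ restricted to $u=0$.

It will be enough to analyse the upper threshold. Let $\omega(z)=\prod_j(z-a_j)$ and set

$$
\tilde\phi=\ln|\omega|-\phi,\quad \tilde\Psi=\frac{|\omega|}{\omega}\,(\bar\psi_2,\bar\psi_1),\quad \tilde u_j=-\frac{2\pi\bar v_j}{\omega'(a_j)},\quad \tilde v_j=-\frac{\overline{\omega'(a_j)u_j}}{2\pi}. \tag{7}
$$

Substitution in (3) and (4) shows that this charge conjugation carries $H_L$ antiunitarily into $-\tilde H_{\tilde L}$. It preserves $\langle u,v\rangle$. The conjugate field has AB fluxes $1-\eta_j$ and total flux $N-\Phi$.

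**2.2.** *Threshold solutions and the Aharonov-Casher theorem.*- By a threshold solution at $E=m$ we mean a solution of

$$
D^\dagger\psi_2=0,\qquad D\psi_1=2m\psi_2
$$

that is locally square integrable, obeys (6), and is bounded at infinity.

Fix a circle $S$ of radius $R_0$, centred at the origin, with the support of the field strictly inside. Near and outside $S$, the function $\phi-\Phi\ln r$ is the real part of a bounded holomorphic function and can be gauged away. Then $D$ acts on the $l$th partial wave as $e^{i\varphi}[\partial_r-(l+\Phi)/r]$, so that

$$
\psi_1=\sum_lc_l\,(r/R_0)^{-\nu_l}e^{il\varphi},\qquad \nu_l=|l+\Phi|,\qquad r\ge R_0. \tag{8}
$$

For $0\le\nu\le1$, let $d_+(\nu)$ be the dimension of the space of threshold solutions that are $o(r^{-\nu})$. By (8), the number of square integrable threshold states is $d_+(1)$.

Consider a solution that is $o(r^{-\nu})$. Equation (8) gives $\psi_2=o(r^{-\nu-1})$. The function $e^\phi\psi_2$ is antiholomorphic, and square integrability forbids poles. Hence $\psi_2=e^{-\phi}\bar q$ for a polynomial $q$, possibly zero, with

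$$
\deg q<\Phi-1-\nu,\qquad (u,v)\in L,\qquad v_j=\overline{q(a_j)} . \tag{9}
$$

Now apply (5) on a large disc to $\psi_1$ and $e^{-\phi}\bar p$, where $p$ is a polynomial. The outer boundary term is $o(r^{\deg p+1-\Phi-\nu})$. This yields the quadrature identity

$$
2m\int p\,\bar q\,e^{-2\phi}\,d^2z=\sum_ju_j\,p(a_j)\qquad\text{whenever }\deg p\le\Phi-1+\nu . \tag{10}
$$

Conversely, let $(u,q)$ satisfy (9) and (10). Put $\psi_2=e^{-\phi}\bar q$ and

$$
\psi_1(z)=\frac{e^{\phi(z)}}{2\pi}\int\frac{d\mu(w)}{z-w},\qquad d\mu=2m\,\bar q\,e^{-2\phi}d^2w-\sum_ju_j\delta_{a_j}.
$$

This spinor solves the equations and has the required boundary values. If $\Phi+\nu<0$, then $q=0$ and the decay is evident. Otherwise let $n=\lfloor\Phi+\nu\rfloor$. The first $n$ moments of $\mu$ vanish by (10), so the integral equals $z^{-n}\int w^n(z-w)^{-1}d\mu$. By (9), the density of $w^nd\mu$ is $O(|w|^{-1-\gamma})$ for some $\gamma$ with $\Phi+\nu-n<\gamma<1$. Its Cauchy transform is then $O(r^{-\gamma})$, and $\psi_1=o(r^{-\nu})$.

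Two solutions with the same $(u,q)$ differ by $e^\phi$ times a polynomial in the upper component. Therefore

$$
\boxed{\,d_+(\nu)=\dim\{(u,q)\ \text{obeying (9), (10)}\}+\#\{k\in\mathbb Z:\ 0\le k<-\Phi-\nu\}\,} \tag{11}
$$

The dimension $d_-(\nu)$ at $E=-m$ is given by (11) for the conjugate system (7). At $\nu=1$ this is the AC theorem for an arbitrary extension. We shall also need the weighted counts

$$
w_\pm=\int_0^1d_\pm(\nu)\,d\nu , \tag{12}
$$

to which a solution decaying as $r^{-\nu}$ contributes $\min(\nu,1)$.

For a supersymmetric extension $\langle v,u\rangle=0$, so (10) with $p=q$ forces $q=0$. In the case of $H_0$, the threshold solutions are consequently $(e^\phi p,0)$ at $E=m$ and $(0,e^{-\phi}\bar p)$ at $E=-m$, with polynomial $p$. Thus

$$
w_+(H_0)=\max(-\Phi,0),\qquad w_-(H_0)=\max(\Phi,0). \tag{13}
$$

Without supersymmetry, the AC rule that only one threshold is occupied can fail even for identical local conditions. Place five fluxes $1/2$ at the fifth roots of unity and take

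$$
\phi_0=0,\qquad v_j=\frac5{2\pi}u_j,\qquad m=\pi\Big/\int|z^5-1|^{-1}d^2z .
$$

The pair $q=1$, $u_j=2\pi/5$ satisfies (9) and (10) with $\nu=1$. Indeed, both sides of (10) equal $2\pi$ for $p=1$, and both vanish by symmetry for $p=z,z^2$. The system is its own conjugate, so it has a square integrable state at *each* threshold.

**3. *Bound states*.-** For $s>0$ define a positive definite $N\times N$ matrix $F(s)$ by

$$
\langle u,F(s)u\rangle=\min\{\|D\psi\|^2+s\|\psi\|^2:\ \psi\text{ has boundary value }u\}. \tag{14}
$$

The minimizer $\psi_s$ solves $(D^\dagger D+s)\psi_s=0$. By (5), the boundary value $v$ of $D\psi_s$ is $F(s)u$. Since $P\ge0$, both $\psi_s$ and $F(s)$ continue analytically to $s\notin(-\infty,0]$.

Put $s=m^2-E^2$. Away from the half-lines $|E|\ge m$ of the real axis, the $L^2$ solutions of $H\Psi=E\Psi$ are exactly the spinors $\Psi_Eu=(\psi_s,\,D\psi_s/(m+E))$. Their boundary values satisfy

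$$
v=M(E)u,\qquad M(E)=\frac{F(m^2-E^2)}{m+E}. \tag{15}
$$

Evaluating the boundary form on two such solutions gives

$$
M(E')^*-M(E)=(E-\bar E')\,\Psi_{E'}^*\Psi_E . \tag{16}
$$

Hence $M$ decreases strictly on $(-m,m)$ and has negative imaginary part for $\operatorname{Im}E>0$. In the upper half-plane let

$$
\mathcal N_L(E)=-\frac1\pi\arg\det\,[M(E)_W-\Lambda], \tag{17}
$$

with the argument of each eigenvalue taken in $(-\pi,0)$. This function is harmonic and lies between $0$ and $\dim W$. On the real axis it is understood as a boundary value.

Bound states in the gap correspond to null vectors of $M(E)_W-\Lambda$. Between them $\mathcal N_L(E)=n_+(\Lambda-M(E)_W)$. By monotonicity, their number with multiplicity is

$$
N_b=\mathcal N_L(m-0)-\mathcal N_L(-m+0).
$$

Both limits can be evaluated without knowing $M(E)$. According to (14), $\langle u,F(0+)u\rangle$ is the squared distance from $D\psi$ to the range of $D$ restricted to $u=0$. The orthogonal complement of that range is $\ker D^\dagger$. It has the orthonormal basis $e^{-\phi}\bar p_k$, where the $p_k$ are the polynomials of degree $k<\Phi-1$ orthonormal with weight $e^{-2\phi}$. Equation (5) then gives

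$$
\langle u,F(0+)u\rangle=\sum_k\Big|\sum_ju_j\,p_k(a_j)\Big|^2 . \tag{18}
$$

Let $\tilde p_k$, $k<N-\Phi-1$, be the corresponding polynomials for the weight $e^{-2\tilde\phi}$. Introduce three Hermitian forms on $L$:

$$
\begin{gathered}
b=\langle u,v\rangle,\qquad b_+=b-\frac1{2m}\sum_k\Big|\sum_ju_j\,p_k(a_j)\Big|^2,\\
b_-=b-\frac1{2m}\sum_k\Big|\sum_j\tilde u_j\,\tilde p_k(a_j)\Big|^2 .
\end{gathered}\tag{19}
$$

As $E\uparrow m$, the form $b-\langle u,M(E)u\rangle$ increases to $b_+$. Hence $\mathcal N_L(m-0)=n_+(b_+)$. By conjugation, $b-\langle v,M(E)^{-1}v\rangle$ increases to $b_-$ as $E\downarrow-m$.

If $E$ is in the gap and is not an eigenvalue, these two forms are related by

$$
n_+\big(b-\langle u,Mu\rangle\big)+n_+\big(b-\langle v,M^{-1}v\rangle\big)=n_+(b).
$$

To prove this, use the variables $M^{1/2}u$ and $M^{-1/2}v$, in which $M=1$. By (6), $L$ then has a basis $(e_k\cos t_k,\,e_k\sin t_k)$ with orthonormal $e_k$ and $\tan t_k\ne1$. All three forms are diagonal in this basis. They are positive respectively for $1<\tan t_k<\infty$, for $0<\tan t_k<1$, and for $0<\tan t_k<\infty$.

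It follows that $\mathcal N_L(-m+0)=n_+(b)-n_+(b_-)$, and so

$$
\boxed{\,N_b=n_+(b_+)+n_+(b_-)-n_+(b)\,} \tag{20}
$$

For an isolated flux both sums in (19) are empty, and one recovers the single bound state of Ref. [5] for $\Lambda>0$.

**4. *The density of states*.-** Let $\chi_R=\chi(r/R)$ be a smooth cut-off, equal to one for $r\le R$ and to zero for $r\ge2R$. For a Schwartz function $f$ we define

$$
\triangle\rho_L[f]=\int f\,\triangle\rho_L\,dE=\lim_{R\to\infty}\operatorname{Tr}\chi_R\,[f(H_L)-f(H_{\rm free})]. \tag{21}
$$

Each trace here exists. In a disc, dropping $\phi_0$ changes Rayleigh quotients only by bounded factors. For $\phi_0=0$, both $\|D\psi\|^2$ and $\|D^\dagger\psi\|^2$ equal the magnetic Dirichlet integral on the minimal domains. By the diamagnetic inequality, the Dirichlet eigenvalues therefore grow at least linearly. Thus $\chi_R(H_L+i)^{-1}$ lies in every Schatten class of index above 2. Commuting cut-offs through three resolvents shows that $\chi_Rf(H_L)$ is of trace class. The existence of the limit is established below.

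We shall use the following locality property, which also holds for $m=0$. *The diagonal of the kernel of $f(H_L)$ differs from the free one by $O(r^{-\infty})$.* To see it, write $f(H_L)$ as a Fourier integral of $e^{itH_L}$. By finite propagation speed, times $|t|<r/4$ see only a pure gauge. The remaining part of $f$ is $O(r^{-\infty})$ in every Schwartz seminorm, and local elliptic estimates bound its kernel.

We also need Krein's theorem [13]. Suppose that the resolvents of self-adjoint operators $A$ and $A_0$ differ by a trace-class operator with trace $-\partial_z\ln\Delta(z)$. Then $f(A)-f(A_0)$ is of trace class, and its trace is $\pi^{-1}\int f'(\lambda)\arg\Delta(\lambda+i0)\,d\lambda$.

The boundary form gives

$$
(H_L-E)^{-1}-(H_0-E)^{-1}=\Psi_E\,[M(E)_W-\Lambda]^{-1}\,\Psi_{\bar E}^*,
$$

with $\Psi_E$ restricted to $W$. By (16), its trace is $-\partial_E\ln\det[M(E)_W-\Lambda]$. Consequently

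$$
\operatorname{Tr}[f(H_L)-f(H_0)]=-\int f'(E)\,\mathcal N_L(E)\,dE . \tag{22}
$$

**4.1.** *The reference extension.*- The diagonal blocks of $f(H_0)$ are $g_+(P)$ and $g_-(P')$, where

$$
g_\pm(\lambda)=\tfrac12(1\pm m/\mathcal E)f(\mathcal E)+\tfrac12(1\mp m/\mathcal E)f(-\mathcal E),\qquad \mathcal E=\sqrt{m^2+\lambda}.
$$

Suppose first that $g_-(0)=f(-m)=0$. Write $g_-(t^2)=t\,k(t)$ with $k$ an odd Schwartz function, and let $\mathcal D=H_0-m\sigma_3$. Since $\sigma_3$ anticommutes with $\mathcal D$, cyclicity of the trace gives

$$
2\operatorname{Tr}\chi_R[g_-(P)-g_-(P')]=\operatorname{Tr}\sigma_3[\chi_R,\mathcal D]\,k(\mathcal D).
$$

The commutator is a bounded matrix function supported in $R\le r\le2R$. The free kernel of $k(\mathcal D)$ vanishes on the diagonal, being odd in momentum. By locality, the right side tends to zero. For such $f$, therefore,

$$
\triangle\rho_0[f]=\tau[g]:=\lim_{R\to\infty}\operatorname{Tr}\chi_R[g(P)-g(-\nabla^2)],\qquad g(\lambda)=f(\mathcal E)+f(-\mathcal E), \tag{23}
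$$

provided that the last limit exists.

Consider first the operator $P_\theta$ of a single flux $\theta$ at the origin, with $P_\theta=-\nabla^2$ if $\theta=0$. The limit $\tau_\theta$ exists by locality. Its value is well known [17] and can be checked directly for our cut-off. The ratio of the diagonal heat kernel to the free one is $G(x)=e^{-x}\sum_lI_{|l+\theta|}(x)$, where $x=r^2/2t$. The Bessel recurrences give $G'=\pi^{-1}\sin(\pi\theta)\,e^{-x}(K_\theta+K_{1-\theta})$. Hence

$$
\tau_\theta[e^{-t\lambda}]=-\frac12\int_0^\infty xG'(x)\,dx=-\frac12\theta(1-\theta)
$$

for all $t>0$. By uniqueness of the Laplace transform,

$$
\tau_\theta[g]=-\tfrac12\theta(1-\theta)\,g(0). \tag{24}
$$

For the general field, impose a Dirichlet condition on $S$. This turns $P$ into $P^D=P^{\rm in}\oplus P^{\rm ex}$. The spectrum of $P^{\rm in}$ is discrete. It is strictly positive, since a holomorphic function vanishing on $S$ is zero. The operators $P^{\rm ex}$ and $P_\theta^{\rm ex}$ are gauge equivalent. Thus

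$$
\begin{aligned}
\tau[g]={}&\tau_\theta[g]+\operatorname{Tr}[g(P)-g(P^D)]-\operatorname{Tr}[g(P_\theta)-g(P_\theta^D)]\\
&+\operatorname{Tr}g(P^{\rm in})-\operatorname{Tr}g(P_\theta^{\rm in}).
\end{aligned}\tag{25}
$$

We now show that the two differences are of trace class and express them by determinants. A function in the domain of $D$ has data $x=(c,u)\in H^{1/2}(S)\oplus\mathbb C^N$, where $c=\sum_lc_le^{il\varphi}$ is its restriction to $S$. Let $\Gamma(s)x$ be the function in that domain with data $x$ which solves $(D^\dagger D+s)\psi=0$ on both sides of $S$. Define $\mathcal B(s)$ by

$$
\langle x',\mathcal B(s)x\rangle=\langle D\psi',D\Gamma(s)x\rangle+s\langle\psi',\Gamma(s)x\rangle , \tag{26}
$$

where $\psi'$ is any function with data $x'$. Let $\Gamma_0$ and $\mathcal B_0$ be the restrictions to $u=0$. By the trace theorem, $\mathcal B_0(1)$ defines an equivalent scalar product on $H^{1/2}(S)$, and we adopt it.

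The operator $\Gamma(s)$ is Hilbert-Schmidt into $L^2$. Indeed, let $\zeta_l$ equal $(r/R_0)^{\pm\nu_l}e^{il\varphi}$ inside and outside $S$, cut off to a collar of $S$. Then

$$
\Gamma_0(s)e^{il\varphi}=\zeta_l-(P^D+s)^{-1}(D^\dagger D+s)\zeta_l ,
$$

with derivatives taken on each side separately. The squared norm of this function is $O(1/|l|)$, whereas $\|e^{il\varphi}\|^2_{H^{1/2}}$ is of order $|l|$.

From (26) one obtains

$$
\begin{gathered}
\mathcal B(s)-\mathcal B(s')=(s-s')\,\Gamma(\bar s')^*\Gamma(s),\\
(P+s)^{-1}-(P^D+s)^{-1}=\Gamma_0(s)\,\mathcal B_0(s)^{-1}\,\Gamma_0(\bar s)^* .
\end{gathered}
$$

So $\mathcal B(s)-1$ is of trace class, and the resolvent difference has trace $\partial_s\ln\det\mathcal B_0(s)$. Krein's theorem now justifies (25).

We have shown that (21) exists for every $L$ when $f(-m)=0$. By conjugation it exists when $f(m)=0$, and hence for all $f$. Equations (22) and (23) then imply

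$$
\triangle\rho_L[f]=\tau[g]+\varkappa f(-m)-\int f'(E)\,\mathcal N_L(E)\,dE , \tag{27}
$$

with a constant $\varkappa$ independent of $L$, which is determined below.

**4.2.** *Delta functions at the thresholds.*- Let $J_\pm$ be the jump of the integrated DOS across $E=\pm m$. It is the coefficient of $\delta(E\mp m)$ in $\triangle\rho_L$.

Compress $\mathcal B(m^2-E^2)$ to $H^{1/2}(S)\oplus W$, subtract $(m+E)\Lambda$, and call the result $\mathcal B_L(E)$. By (14), $F$ is the Schur complement of $\mathcal B_0$ in $\mathcal B$. Therefore

$$
\det\mathcal B_L(E)=(m+E)^{\dim W}\det\mathcal B_0(s)\,\det[M(E)_W-\Lambda]. \tag{28}
$$

By (24), (25) and (27), $J_+$ is the sum of three terms. They are $-\frac12\theta(1-\theta)$, the jump of $-\pi^{-1}\arg\det\mathcal B_L(E+i0)$, and minus the corresponding jump for $P_\theta$.

The interior part $\Gamma_{\rm in}(s)$ is analytic at $s=0$, because $P^{\rm in}>0$. In the exterior, the $l$th partial wave is proportional to $K_{\nu_l}(r\sqrt s)$. It contributes $2\pi[l+\Phi+\nu_l+e_{\nu_l}(s)]\,\bar c_l'c_l$ to (26), where

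$$
e_\nu(s)=\xi K_{\nu-1}(\xi)/K_\nu(\xi),\qquad \xi=R_0\sqrt s .
$$

As $s\to0$ with $|\arg s|\le\pi$, the function $e_\nu$ is asymptotic to a positive multiple of $\epsilon_\nu$ in Tab. I. The recurrence $e_{\nu+1}=\xi^2/(2\nu+e_\nu)$ shows that $e_{\nu_l}\sim\xi^2/[2(\nu_l-1)]$ uniformly over all $\nu_l>1$.

TABLE I. Threshold behaviour of the exterior partial waves.

| | $\nu=0$ | $0<\nu<1$ | $\nu=1$ | $\nu>1$ |
|---|---|---|---|---|
| $\epsilon_\nu(s)$ | $1/\ln(1/s)$ | $s^\nu$ | $s\ln(1/s)$ | $s$ |
| jump of $-\pi^{-1}\arg\epsilon_\nu$ at $E=m$ | $0$ | $\nu$ | $1$ | $1$ |

Hence $\mathcal B_L(m)$ exists and is self-adjoint, and $V=\mathcal B_L(E)-\mathcal B_L(m)$ tends to zero in trace norm. Explicitly,

$$
\langle x',Vx\rangle=s\langle\Gamma_{\rm in}(0)x',\Gamma_{\rm in}(s)x\rangle+\frac{s}{m+E}\langle u',\Lambda u\rangle+2\pi\sum_le_{\nu_l}(s)\,\bar c_l'c_l . \tag{29}
$$

Given $x$, let $\psi_1$ equal $\Gamma_{\rm in}(0)x$ inside $S$ and (8) outside. The equation $\mathcal B_L(m)x=0$ says that

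$$
\langle D\psi',D\psi_1\rangle=2m\langle u',\Lambda u\rangle
$$

for all $\psi'$ with $u'\in W$. By (5), this holds exactly when $\Psi=(\psi_1,D\psi_1/2m)$ is a threshold solution.

Filter the kernel of $\mathcal B_L(m)$ by the smallest exponent present in (8), putting all square integrable solutions in one class. Choose a basis $x_i$ adapted to this filtration. Let $\epsilon_i$ be the entry of Tab. I for the class of $x_i$. By (29),

$$
\|Vx_i\|+\|V^*x_i\|=O(|\epsilon_i|).
$$

The operator $\mathcal B_L(m)$ is invertible on the orthogonal complement of its kernel. Eliminating that complement leaves a factor with a nonzero limit, multiplied by the determinant of the finite matrix

$$
\langle x_i,Vx_k\rangle+O(|\epsilon_i\epsilon_k|).
$$

Divide the $i$th row by $\epsilon_i$. All entries stay bounded, and those with $\epsilon_k=o(\epsilon_i)$ tend to zero. Only the diagonal blocks therefore matter in the limit.

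For a class $\nu\le1$, the diagonal block tends to a positive multiple of the form $\sum_{\nu_l=\nu}|c_l|^2$. This is positive definite by the choice of basis. For the square integrable class, it tends to

$$
\|\psi_1\|^2+\frac{\langle u,\Lambda u\rangle}{2m}=\|\psi_1\|^2+\frac{\|D\psi_1\|^2}{4m^2}=\|\Psi\|^2 .
$$

Consequently, as $E\to m$ with $\operatorname{Im}E\ge0$,

$$
\det\mathcal B_L(E)=[\,\mathrm{const}+o(1)\,]\prod_i\epsilon_i(s),\qquad \mathrm{const}\ne0 . \tag{30}
$$

When $E$ passes above $m$, $\arg s$ changes from $0$ to $-\pi$. By Tab. I and (12), the jump of $-\pi^{-1}\arg\det\mathcal B_L$ is $w_+$. The operator $P_\theta$ has no bounded zero-energy solution, except for the constant when $\theta=0$, and so contributes no jump. Conjugation leaves $\theta(1-\theta)$ unchanged. We arrive at

$$
\boxed{\,J_\pm=w_\pm-\tfrac12\theta(1-\theta)\,} \tag{31}
$$

with $w_\pm$ given by (11) and (12).

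The term $\tau[g]$ in (27) represents a distribution even in $E$. Applying (31) and (13) to $H_0$ therefore fixes the constant: $\varkappa=w_-(H_0)-w_+(H_0)=\Phi$.

For one isolated flux and the extension $H_0$, (31) gives $J_+=-\frac12\eta(1-\eta)$ and $J_-=\frac12\eta(1+\eta)$. The coefficients in Eqs. (31) and (32) of Ref. [1] have the same difference, but each is smaller by $\eta$. With the DOS defined by (21), both must be raised by this amount.

**5. *Spectral asymmetry, induced fermion number, and the axial anomaly*.-** The odd part of (27) is

$$
\sigma_L(\mathcal E)=-\Phi\,\delta(\mathcal E-m)+\Sigma'(\mathcal E),\qquad \Sigma(\mathcal E)=\mathcal N_L(\mathcal E)+\mathcal N_L(-\mathcal E). \tag{32}
$$

We regularize the integral (2) by a factor $\Omega(\mathcal E/y)$ and let $y\to\infty$. Here $\Omega$ is any smooth function with $\Omega(0)=1$, $\Omega(\infty)=0$ and $\Omega'\in L^1$. Integration by parts gives

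$$
\mathcal A=-\Phi-\Sigma(0+)-\lim_{y\to\infty}\int_0^\infty\Omega'(t)\,\Sigma(yt)\,dt .
$$

Since $M$ decreases strictly, $\Sigma(0+)=\dim W-\operatorname{sgn}[M(0)_W-\Lambda]$. This remains true when $E=0$ is an eigenvalue.

For $-\Omega'(t)=2/[\pi(1+t^2)]$, Poisson's formula gives $-\int\Omega'(t)\Sigma(yt)\,dt=2\mathcal N_L(iy)$. The Mellin transform of this kernel, $1/\cosh(\pi\xi/2)$, has no real zeros, and $\Sigma$ is bounded. Under these two conditions, Wiener's Tauberian theorem [18] says that convergence for this kernel implies convergence to the same limit for every integrable kernel of unit integral. The result is therefore independent of $\Omega$.

For a matrix $X$ with positive definite Hermitian part, let $\operatorname{Arg}X$ be the sum of the arguments of its eigenvalues, each in $(-\pi/2,\pi/2)$. Equations (15) and (17) now give

$$
\mathcal A=-\Phi+\operatorname{sgn}[M(0)_W-\Lambda]+\frac2\pi\lim_{y\to\infty}\operatorname{Arg}\left[\frac{F(m^2+y^2)_W}{y+im}+i\Lambda\right]. \tag{33}
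$$

**5.1.** *The high-energy limit.*- Let $h_j=\lim_{z\to a_j}(\phi-\eta_j\ln|z-a_j|)$. For the potential $h_j+\eta_j\ln|z-a_j|$ alone, the minimizer in (14) is a multiple of $K_{1-\eta_j}(r\sqrt s)\,e^{-i\varphi}$ in polar coordinates about $a_j$. Its boundary values give

$$
F_j(s)=e^{2h_j}\,\frac{\Gamma(\eta_j)}{\pi\,\Gamma(1-\eta_j)}\left(\frac s4\right)^{1-\eta_j}, \tag{34}
$$

where $\Gamma$ here is Euler's function. We claim that, as $s\to\infty$ and uniformly in $u$,

$$
\langle u,F(s)u\rangle=[1+o(1)]\sum_jF_j(s)|u_j|^2 .
$$

Write $\psi=e^\phi\zeta$, so that the functional in (14) becomes $I_s[\zeta]=\int e^{2\phi}(4|\bar\partial\zeta|^2+s|\zeta|^2)\,d^2z$. Choose disjoint discs around the $a_j$ in which $e^{2\phi}$ agrees with the one-flux weight up to a factor $1\pm\varepsilon$. Take a smooth real partition $\sum_{j=0}^N\chi_j^2=1$, where $\chi_j$ for $j\ge1$ is supported in the $j$th disc and equals one near $a_j$. The cross terms cancel, so that

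$$
\sum_jI_s[\chi_j\zeta]\le I_{s+s_0}[\zeta],\qquad s_0=\sup\sum_j|\nabla\chi_j|^2 .
$$

Applied to the minimizer, this gives $F(s+s_0)\ge(1-\varepsilon)\operatorname{diag}F_j(s)$. Now apply it to each one-flux minimizer $\zeta_j$ at $s+s_0$, and use $\sum_{j\ge1}\chi_j\zeta_j$ as a trial function. This gives $F(s)\le(1+\varepsilon)\operatorname{diag}F_j(s+s_0)$, and the claim follows.

Two properties of $\operatorname{Arg}$ are needed. First, it is a continuous branch of $\arg\det$ on a convex set. It is therefore invariant under congruence, and additive over a diagonal block and its Schur complement. Second, for $T>0$, adding $T^{1/2}o(1)T^{1/2}$ to $T+i\Lambda$ changes it by $o(1)$. The reason is that $\|(1+iT^{-1/2}\Lambda T^{-1/2})^{-1}\|\le1$.

The matrix in (33) may thus be replaced by $T_W+i\Lambda$, where $T=\operatorname{diag}(F_j(y^2)/y)$. The $j$th entry of $T$ is proportional to $y^{1-2\eta_j}$. This leads to the definitions

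$$
W_*=\{u\in W:\ u_j=0\text{ whenever }\eta_j<\tfrac12\},\qquad C=\operatorname{diag}(C_j),
$$

where $C_j=e^{2h_j}/2\pi$ if $\eta_j=\frac12$, and $C_j=0$ otherwise.

Label $W_*$ by 1 and its orthogonal complement in $W$ by 2. Then $T_{11}\to C_{W_*}$ and $T_{22}^{-1}\to0$. Only bounded entries of $T$ occur in $T_{12}$, so the Schwarz inequality gives $T_{11}^{-1/2}T_{12}T_{22}^{-1/2}\to0$. We may therefore drop $T_{12}$, $T_{21}$ and $\Lambda_{22}$. Eliminating the positive block $T_{22}$ leaves $\operatorname{Arg}(X+Y)$ on $W_*$, where

$$
X=C_{W_*}+i\Lambda_{W_*},\qquad Y=T_{11}-C_{W_*}+\Lambda_{12}T_{22}^{-1}\Lambda_{21}\ge0,\qquad Y\to0 .
$$

The kernel of $X$ is $Z=\ker C_{W_*}\cap\ker\Lambda_{W_*}$, and it reduces $X$. The block of $X+Y$ on $Z$ is $Y_Z>0$, which contributes nothing to $\operatorname{Arg}$. Its Schur complement differs from the invertible matrix $X_{Z^\perp}$ by a Hermitian matrix lying between $0$ and $Y_{Z^\perp}$.

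The limit in (33) therefore exists, with no genericity assumption. The last term of (33) equals

$$
\Theta=\frac2\pi\sum_{\zeta\ne0}\arg\zeta , \tag{35}
$$

where $\zeta$ runs over the eigenvalues of $C_{W_*}+i\Lambda_{W_*}$ with algebraic multiplicity, and $|\arg\zeta|\le\pi/2$. The final result is

$$
\boxed{\,\mathcal A=-2Q=-\Phi+\Theta+\operatorname{sgn}\big[\,m^{-1}F(m^2)_W-\Lambda\,\big]\,} \tag{36}
$$

If no $\eta_j$ equals $\frac12$, then $\Theta=\operatorname{sgn}\Lambda_{W_*}$. In that case $\mathcal A+\Phi$ is an *integer* for all positions, masses and extensions. In general, the mass enters only through the integer-valued last term. That term equals $\dim W$ whenever $\Lambda\le0$. In particular, every supersymmetric extension has $\mathcal A=\dim W-\Phi$.

For the local conditions $v_j=\Lambda_ju_j$, Eq. (35) reads

$$
\Theta=\sum_{\eta_j>1/2}\operatorname{sgn}\Lambda_j+\frac2\pi\sum_{\eta_j=1/2}\arctan\frac{\Lambda_j}{C_j}.
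$$

For one isolated flux, (36) then reduces to Sitenko's result [6] in a different parametrization.

**5.2.** *Light fermions.*- For small $m$ the last term of (36) is also elementary. Let

$$
W_\circ=\Big\{u\in W:\ \sum_ju_ja_j^k=0\ \text{ for all integers }0\le k<\Phi-\tfrac12\Big\}.
$$

Assume that $\theta\ne\frac12$ and that $\Lambda_{W_\circ}$ is nondegenerate. Then there is a $\nu\in(\frac12,1)$ for which the functions

$$
\psi_1=-\frac{e^\phi}{2\pi}\sum_j\frac{u_j}{z-a_j}\quad(u\in W_\circ),\qquad \psi_2=e^{-\phi}\bar z^k\quad(0\le k<\Phi-\tfrac12)
$$

are all $O(r^{-\nu})$.

Using $\chi_{1/m}\psi_1$ as a trial function in (14) gives $M(0)_{W_\circ}=O(m^{2\nu-1})$. Next, insert $\chi_{1/m}\psi_2$ and the minimizer of (14) in (5). The Schwarz inequality gives, for every $u$,

$$
\Big|\sum_ju_ja_j^k\Big|^2\le\mathrm{const}\cdot m^{2\nu-1}\langle u,M(0)u\rangle .
$$

Thus $M(0)$ tends to zero on $W_\circ$, while on $W$ it dominates a divergent multiple of $\operatorname{dist}(u,W_\circ)^2$.

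For small $m$, the form $M(0)_W-\Lambda$ is therefore negative on the positive subspace of $\Lambda_{W_\circ}$. It is positive on the sum of the negative subspace and $W\ominus W_\circ$. Hence, for all sufficiently small $m>0$,

$$
\mathcal A=\dim W-\dim W_\circ-\Phi+\Theta-\operatorname{sgn}\Lambda_{W_\circ}. \tag{37}
$$

As an example, take $\phi_0=0$ and two equal fluxes with $\frac14<\eta<\frac12$ and $\Lambda_1,\Lambda_2>0$. For small $m$, each flux alone induces $Q=(1+\eta)/2$. According to (37), the pair induces $Q=\eta$. The single-flux values thus fail to add up by one whole fermion.

**6. *Discussion of the results*.-** For an arbitrary finite system of AB fluxes, a compactly supported background field, and any self-adjoint extension, we have

- extended the AC theorem to the count (11), and exhibited identical local conditions with square integrable states at both thresholds;

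- found the exact number (20) of bound states in the mass gap;

- determined the delta-function terms (31) of the DOS, including the case of integer total flux;

- derived the spectral asymmetry (32) and the formula (36) for the axial anomaly and the induced fermion number.

The results (11), (20) and (31) require only integrals of polynomials against $e^{-2\phi}$ and $e^{-2\tilde\phi}$. The fractional part of the anomaly requires only finite-dimensional linear algebra.

Two quantities have not been reduced to elementary form. The first is the signature in (36) at intermediate masses when $\Lambda$ has positive eigenvalues. It requires the matrix (14) at the single point $s=m^2$. The second is the even part of the DOS away from the thresholds, which is given through the Fredholm determinants and interior eigenvalues entering (25) and (27).
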